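\documentclass{amsproc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Eul}{\mathrm{Eul}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfd}{\mathbf{d}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Irr}{Irr}

\begin{document}

\title[The tame $\epsilon$-conjecture for unramified twists]{The tame equivariant $\epsilon$-conjecture for unramified twists via Stickelberger's theorem}
\author{Claude}
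\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $L/K$ be a tamely ramified Galois extension of $p$-adic fields and let $\chi:G_K\to\Zp^\times$ be an unramified character which is non-trivial on $G_L$. We give a short proof of the theorem of Izychev and Venjakob that the equivariant $\epsilon$-conjecture for $L/K$ holds for $\Qp(\chi)(1)$ and $\Qp(\chi)$. A Morita equivalence makes the problem commutative, and the comparison isomorphism is induced from the inertia group. What remains is Stickelberger's formula for the valuation of a Gauss sum. Taylor's theorem on norm resolvents and Galois Gauss sums is not used.
\end{abstract}

\maketitle

\section{Introduction}

Let $\zeta$ be a primitive $p$th root of unity and $\omega$ the Teichm\"uller character modulo $p$. For $0<a<p-1$ the Gauss sum
\[
\tau(\omega^a)=\sum_{x=1}^{p-1}\omega^a(x)\zeta^x
\]
is, up to elementary factors, the constant in the functional equation of the Dirichlet $L$-function of $\omega^a$. By Stickelberger's theorem its $p$-adic valuation is $1-\frac{a}{p-1}$. The $\omega^a$-eigenspace of the maximal ideal of $\Zp[\zeta]$ is generated by $\pi^a$, where $\pi^{p-1}=-p$. Hence
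\begin{equation}\label{toy}
\pi^a\cdot p^{-1}\tau(\omega^a)\quad\text{is a $p$-adic unit.}
\end{equation}
The maximal ideal and the principal units have the same graded pieces, so Kummer theory turns \eqref{toy} into a relation between an $\epsilon$-constant and the Galois cohomology of $\Zp(1)$.

The $\epsilon$-conjecture predicts such a relation for every de Rham representation. It expresses the compatibility of the Tamagawa Number Conjecture \cite{BK} with the functional equation. Its equivariant form \cite{FK}, \cite{IV}, for a Galois extension $L/K$ of $p$-adic fields with group $G$, provides one number like \eqref{toy} for each irreducible representation of $G$. It asserts that together they come from a unit of the integral group ring. If $p$ divides $|G|$, this is more than a statement about valuations.

Benois and Berger \cite{BB} treated crystalline representations for $K/\Qp$ unramified and $L\subset K(\mu_{p^\infty})$. For tame extensions Breuning \cite{Br}, building on Bley and Burns \cite{BlB}, settled the case of $\Qp(1)$. Izychev and Venjakob \cite{IV} then treated unramified twists. They describe the cohomology by a Lubin--Tate group, express the periods by norm resolvents of a normal integral basis, convert the $\epsilon$-constants into Galois Gauss sums, and conclude by a theorem of Taylor \cite[Thm.~31]{Fr}. Bley and Cobbe extended the result to twists of higher rank \cite{BC2} and to some weakly ramified extensions \cite{BC1}. Nickel \cite{Ni} proved an Iwasawa-theoretic analogue of the tame case.

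In this paper we reprove the Main Theorem of \cite{IV} (Theorem~\ref{main} below) by a calculation hardly longer than that for \eqref{toy}. We group the irreducible representations of $G$ according to their restriction to inertia. On each group the period is \emph{constant}, because the comparison isomorphism is induced from inertia. The $\epsilon$-constant times the Euler factor is a \emph{constant times an explicit group ring unit}. So no congruences remain to be proved, and the valuations of the two constants cancel by Stickelberger's theorem. Taylor's theorem, normal integral bases, norm resolvents, Artin conductors and formal groups all drop out. The argument also applies to every unramified character of $G_K$ which is non-trivial on $G_L$, while the computations in \cite{IV} and \cite{BC2} use an unramified extension of the character to $G_{\Qp}$.

The individual ideas have a history. Section~\ref{coh} is the filtration argument of \cite{BlB}, \cite{Br} and \cite{IV}, carried out on units. For group rings that are Morita equivalent to commutative rings see DeMeyer--Janusz \cite{DJ} and Johnston--Nickel \cite{JN}. Inducing the resolvent map from inertia goes back to Chase \cite{Ch}. Sorting tame characters by inertia, and matching valuations by Stickelberger's theorem, belong to the theory of Fr\"ohlich and Taylor \cite{Fr}. The computation closest to ours is that of Daigle and Flach \cite[\S3]{DF}, for $K=\Qp$ and $p\nmid|G|$.

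\begin{flushleft}
{\sc Notation and conventions}
\end{flushleft}

The prime $p$ is arbitrary. For a finite extension $F\subset\overline{\mathbb{Q}}_p$ of $\Qp$ we write $q_F=p^{f_F}$ for the order of the residue field, $d_F\in p^{\mathbb{Z}}$ for the discriminant and $\Fr_F$ for the arithmetic Frobenius. We fix a tamely ramified Galois extension $L/K$ of such fields, with group $G$. Its inertia group $I$ is cyclic of order $e$ prime to $p$. Let $W=\widehat{\Zp^{ur}}$. Let $E\subset B_{dR}$ be the compositum of $W[1/p]$ and $\overline{\mathbb{Q}}_p$, with valuation ring $\cO$ and valuation $v$, $v(p)=1$. Put $\Lambda=\Zp[G]$, $\tilde\Lambda=W[G]$ and $\tilde\Omega=\tilde\Lambda[1/p]$.

We fix a basis $\xi=(\xi_n)$ of $\Zp(1)$ and put $t=\log[\xi]$. Let $\chi:G_K\to\Zp^\times$ be a continuous unramified character with $\chi(G_L)\neq1$, and let $m$ be a basis of $\Zp(\chi)$. Set
\[
T=\Zp(\chi)(1),\quad V=T[1/p],\qquad T'=T^*(1)=\Zp(\chi^{-1}),\quad V'=T'[1/p].
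\]
As $x\mapsto\Fr_K(x)/x$ is surjective on $W^\times$, there is $u\in W^\times$ such that $u\otimes m$ is fixed by $G_K$. The $G_K$-invariant bases $ut^{-1}\otimes m\otimes\xi$ and $u^{-1}\otimes m^*$ identify the $G$-modules $\DD^L_{dR}(V)$ and $\DD^L_{dR}(V')$ with $L$. The duality between them becomes the trace form of $L/\Qp$.

We view $K_1(E[G])$ as the group of functions $\Irr(G)\to E^\times$, the class $[P,a]$ of an automorphism being $\rho\mapsto\det(a\,|\Hom_G(\rho,P))$. We put $y^*(\rho)=y(\rho^*)$. All relative classes are taken in the last term of the exact sequence
\[
K_1(\cO[G])\longrightarrow K_1(E[G])\overset{\partial}{\longrightarrow}K_0(\cO[G],E).
\]
Let $M,N$ be perfect complexes of $\Lambda$-modules whose cohomology is finite outside degree $0$. An $E[G]$-isomorphism $f:E\otimes\HH^0(M)\to E\otimes\HH^0(N)$ defines a refined Euler characteristic $[M,f,N]\in K_0(\cO[G],E)$, which for projective modules is the usual class of a triple. It is additive in compositions and in short exact sequences, and it vanishes if $f$ comes from a $\Lambda$-isomorphism \cite{BrB}.

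\section{Galois cohomology}\label{coh}

Since $L/K$ is tame, $\Zp[G/I]$ and all powers of the maximal ideal $\p_L$ are projective $\Lambda$-modules \cite{Ul}. As $\mathrm{Fil}^0\DD^L_{dR}(V)=0$, the Bloch--Kato exponential is a map $\exp_V:L\to\HH^1(L,V)$.

\begin{proposition}\label{cohomology}
The groups $\HH^i(L,T)$ are finite for $i\neq1$, the map $\exp_V$ is bijective, and
\[
\big[R\Gamma(L,T)[1],\exp_V^{-1},\p_L\big]=\partial\big[E[G/I],\,1-\chi(\Fr_K)\Fr_K^{-1}\big].
\]
\end{proposition}

\begin{proof}
The cohomology vanishes outside degrees $1$ and $2$. Local duality gives $\HH^2(L,T)=\Zp(\chi)/(\chi(\Fr_L)-1)$, which is finite by hypothesis. As $G/I$ is generated by $\Fr_K$, this module has the projective resolution
\[
0\longrightarrow\Zp[G/I]\xrightarrow{\,1-\chi(\Fr_K)\Fr_K^{-1}\,}\Zp[G/I]\longrightarrow\HH^2(L,T)\longrightarrow0 .
\]
So $\HH^2$ contributes the right hand side. It remains to show that $\HH^1(L,T)$ is perfect, that $\exp_V$ is bijective, and that $[\HH^1(L,T),\exp_V^{-1},\p_L]=0$.

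Let $\breve L$ be the completion of $L^{ur}$, with maximal ideal $\breve\p$, and let $U^i=1+\breve\p^i$. For a $\Zp$-module $A$ with a continuous action of $\Gal(L^{ur}/K)$ consider the $\Lambda$-module $A^\chi=(A\otimes\Zp(\chi))^{\Fr_L=1}$. Multiplication by $u\otimes m$ identifies $\p_L^i$ with $(\breve\p^i)^\chi$, and $\p_L^i/\p_L^{i+1}$ with $(\breve\p^i/\breve\p^{i+1})^\chi$.

Since $\HH^0(\breve L,T)=0$, restriction identifies $\HH^1(L,T)$ with $\HH^1(\breve L,\Zp(1))^\chi$. By Kummer theory $\HH^1(\breve L,\Zp(1))$ is an extension of $\Zp$ by $U^1$. As $(\Zp)^\chi=0$, we get
\[
\HH^1(L,T)=(U^1)^\chi .
\]
The operator $\Fr_L-1$ is surjective on $U^{i+1}\otimes\Zp(\chi)$. Indeed this group is complete, and on each graded piece the operator is, in a suitable basis, $x\mapsto x^{q_L}-x$ on $\overline{\mathbb{F}}_p$. Therefore
\begin{equation}\label{graded}
(U^i)^\chi/(U^{i+1})^\chi\cong(\breve\p^i/\breve\p^{i+1})^\chi\cong\p_L^i/\p_L^{i+1}\qquad(i\geq1).
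\end{equation}
For large $n$ the exponential series $\breve\p^n\cong U^n$ induces an isomorphism
\begin{equation}\label{exp}
\p_L^n\cong(U^n)^\chi .
\end{equation}
This map agrees with $\exp_V$. We may check this after restriction to $\breve L$, where $V=\Qp(1)$, as in \cite[Ex.~3.10.1]{BK}: if $\tilde y$ is a compatible system of $p$-power roots of $y=\exp(x)$, then $t^{-1}\log[\tilde y]\otimes\xi\in B_{cris}^{\varphi=1}(1)$ is congruent to $xt^{-1}\otimes\xi$ modulo $\mathrm{Fil}^0$, and its coboundary is the Kummer cocycle of $y$.

The modules in \eqref{graded} are finite and perfect, and those in \eqref{exp} are projective. Hence $\exp_V$ is bijective and $\HH^1(L,T)$ is perfect. By additivity $[\HH^1(L,T),\exp_V^{-1},\p_L]$ is a sum of classes of $\Lambda$-isomorphisms, so it is zero.
\end{proof}

\section{Units of the group ring}

For a character $\eta:I\to W^\times$ let $G_\eta\supseteq I$ be its stabiliser in $G$. The fixed field $F_\eta$ of $G_\eta$ is unramified over $K$. Frobenius acts on $I$ by the $q_K$th power, so the conjugates of $\eta$ are the $\eta^{q_K^j}$ with $0\leq j<[F_\eta:K]$. Fix a set $S$ of representatives for the conjugacy classes of characters of $I$.

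\begin{lemma}\label{units}
\begin{enumerate}
\item The irreducible representations of $G$ over $E$ are, without repetition, the $\rho_\theta=\Ind_{G_\eta}^G\theta$, where $\eta\in S$ and $\theta:G_\eta\to E^\times$ is a character extending $\eta$.
\item Let $y\in K_1(E[G])$. Suppose that for each $\eta\in S$ there is $r_\eta\in\cO[G_\eta]^\times$ with $y(\rho_\theta)=\theta(r_\eta)$ for all $\theta$ extending $\eta$. Then $\partial y=0$.
\item If $y\in K_1(\tilde\Omega)$ and $\partial y=0$, then $y$ comes from $K_1(\tilde\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bfe_\eta\in W[I]$ be the idempotent of $\eta$ and let $\bfe=\sum_{\eta\in S}\bfe_\eta$. We have $\bfe_\eta g\bfe_{\eta'}=0$ unless $g$ conjugates $\eta'$ into $\eta$. Hence
\[
R:=\bfe\tilde\Lambda\bfe=\prod_{\eta\in S}\bfe_\eta W[G_\eta].
\]
Each factor is generated over $W$ by one element, since $G_\eta/I$ is cyclic. So $R$ is commutative. The two-sided ideal generated by $\bfe$ contains the idempotents of all characters of $I$, hence contains $1$. Thus $P\mapsto\bfe P$ is a Morita equivalence between $B[G]$ and $B\otimes_WR$ for every commutative $W$-algebra $B$. The simple modules of $E\otimes_WR$ are the characters $\theta$, and the inverse equivalence sends $\theta$ to $\rho_\theta$. This proves (1).

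If $B$ is local, then $B\otimes_WR$ is commutative and semilocal. Hence
\[
K_1(B[G])=(B\otimes_WR)^\times ,
\]
functorially in $B$, and for $B=E$ we have $y(\rho_\theta)=\theta(y)$. So $\ker\partial=(\cO\otimes_WR)^\times$. In (2) we have $y=\sum_\eta\bfe_\eta r_\eta$, which lies in this group. In (3) both $y$ and $y^{-1}$ lie in $R[1/p]\cap(\cO\otimes_WR)$. This intersection is $R$, because $R$ is free over $W$ and $W[1/p]\cap\cO=W$.
\end{proof}

From now on $\theta$ always denotes an extension of $\eta\in S$ to $G_\eta$.

\section{Comparison isomorphism}\label{comp}

Let $\Ind T=\Zp[G_{\Qp}]\otimes_{\Zp[G_L]}T$. This is a free $\Lambda$-module, on which the image of $g\in G_K$ acts by $\sigma\otimes w\mapsto\sigma g^{-1}\otimes gw$. The comparison isomorphism $\mathrm{comp}_V$ sends $\beta\otimes w\in\DD^L_{dR}(V)$ to $\sum_{\sigma\in G_{\Qp}/G_L}\sigma(\beta)(\sigma\otimes w)$. The same applies to $T'$ and $V'$. Put
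\[
b_\sigma=t\,\sigma(ut^{-1})\,(\sigma\otimes m\otimes\xi),\qquad b'_\sigma=\sigma(u^{-1})\,(\sigma\otimes m^*).
\]
These elements depend only on the embedding $\sigma|_L$, and they form $W$-bases of $W\otimes\Ind T$ and $W\otimes\Ind T'$. The two bases are dual under the natural pairing with values in $W\xi=W$. By the choice of $u$ we have $gb_\sigma=b_{\sigma g^{-1}}$ for $g\in G$. The maps $c=t\cdot\mathrm{comp}_V$ and $c'=\mathrm{comp}_{V'}$ are defined over $E$ and given by
\begin{equation}\label{c}
c(x)=\sum_\sigma\sigma(x)b_\sigma,\qquad c'(x)=\sum_\sigma\sigma(x)b'_\sigma\qquad(x\in L).
\end{equation}
The character $\chi$ no longer appears in these formulas.

Choose a uniformiser $\pi$ of $L$ with $\pi^e\in L^I$. The character $\omega(g)=g(\pi)/\pi$ generates the character group of $I$. For a character $\eta$ of $I$ and $i\geq0$ define integers $a_i(\eta)$ and a rational number $s(\eta)$ by
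\[
\eta^{p^i}=\omega^{a_i(\eta)},\quad1\leq a_i(\eta)\leq e,\qquad s(\eta)=\sum_{0\leq i<f_{F_\eta}}\frac{a_i(\eta)}{e}.
\]

\begin{proposition}\label{periods}
We have $[\p_L,c,\Ind T]=\partial\delta$ for an element $\delta\in K_1(E[G])$ such that $\delta(\rho_\theta)=\delta_\eta$ depends only on $\eta$, and
\[
v(\delta_\eta)=\tfrac12v(d_{F_\eta})+s(\eta).
\]
\end{proposition}

\begin{proof}
Let $L_0$ be the maximal subfield of $L$ unramified over $\Qp$. Its embeddings are the $\iota_i=\Fr_{\Qp}^{-i}$ for $i$ modulo $f_L$, and $\cO\otimes\cO_{L_0}=\prod_i\cO$. So over $\cO$ our triple is the direct sum of the $I$-stable triples $(P_i,c,Q_i)$, where
\[
P_i=\cO\otimes_{\iota_i,\cO_{L_0}}\p_L,\qquad Q_i=\bigoplus_{\sigma|_{L_0}=\iota_i}\cO b_\sigma .
\]
The group $G/I$ permutes these summands freely, and those with $0\leq i<f_K$ represent the orbits. Hence $[\p_L,c,\Ind T]$ is induced from the class $\sum_{0\leq i<f_K}[P_i,c,Q_i]$ in $K_0(\cO[I],E)$. As $\cO[I]$ is a product of copies of $\cO$, that class is computed by one determinant on each eigenspace.

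Let $x_1,\dots,x_h$ be an $\cO_{L_0}$-basis of $\cO_{L^I}$. We have $\p_L=\bigoplus_{a=1}^e\cO_{L^I}\pi^a$, and $I$ acts on $1\otimes x_k\pi^a\in P_i$ through $\iota_i\circ\omega^a=\omega^{ap^{-i}}$. So the $\eta$-eigenspace of $P_i$ has the basis $1\otimes x_k\pi^{a_i(\eta)}$, $1\leq k\leq h$. Let $\sigma_1,\dots,\sigma_h$ represent the $I$-orbits of embeddings of $L$ above $\iota_i$. The coefficients of $b_{\sigma_1},\dots,b_{\sigma_h}$ identify the $\eta$-eigenspace of $Q_i$ with $\cO^h$. By \eqref{c} the determinant of $c$ in these bases is
\[
\Delta_i(\eta)=\det\big(\sigma_l(x_k)\big)\prod_{l=1}^h\sigma_l(\pi)^{a_i(\eta)} .
\]
The square of the first factor is conjugate to a discriminant of $L^I/L_0$, so it has valuation $v(d_K)/f_K$. Also $v(\pi)=1/(eh)$. Thus
\[
v(\Delta_i(\eta))=\frac{v(d_K)}{2f_K}+\frac{a_i(\eta)}{e}.
\]

By Frobenius reciprocity, induction $K_1(E[I])\to K_1(E[G])$ sends $y$ to the function whose value at $\rho$ is the product of the values of $y$ at the constituents of $\rho|_I$. Since $\rho_\theta|_I$ is the sum of the conjugates of $\eta$, we may take
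\[
\delta_\eta=\prod_{0\leq j<[F_\eta:K]}\ \prod_{0\leq i<f_K}\Delta_i\big(\eta^{q_K^j}\big).
\]
Its valuation is as stated, because $a_i(\eta^{q_K^j})=a_{i+jf_K}(\eta)$ and $d_{F_\eta}=d_K^{[F_\eta:K]}$.
\end{proof}

\section{Local constants}

The reciprocity map is normalised so that uniformisers correspond to geometric Frobenius elements. Let $\psi$ be the additive character of $\Qp$ with $\psi(p^{-n})=\xi_n$. Over a finite extension $F$ of $\Qp$, local constants are taken with respect to $\psi_F=\psi\circ\mathrm{Tr}_{F/\Qp}$ and the measure for which $\cO_F$ has volume $1$. Write $q=q_F$ and $d_F=q^n$, and let $\varpi$ be a uniformiser of $F$. We use the following classical facts. For (a)--(c) see \cite[(3.2.6), (3.4)]{Ta}.

\begin{enumerate}
\item[(a)] There is a constant $\lambda_F$ such that $\epsilon(\Ind_{F/\Qp}\beta)=\lambda_F\,\epsilon(\beta)$ for all quasi-characters $\beta$ of $F^\times$.
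\item[(b)] If $\beta$ is unramified, then $\epsilon(\beta)=q^n\beta(\varpi)^n$. If $\beta$ has conductor $(\varpi)$, then
\[
\epsilon(\beta)=q^n\beta(\varpi)^{n+1}\sum_{x\in\mu_{q-1}}\beta(x)^{-1}\psi_F(x\varpi^{-n-1}).
\]
\item[(c)] For a representation $D$ of the Weil group of $\Qp$ we have
\[
\epsilon(D)\,\epsilon(D^*\otimes|\cdot|)=(\det D)(-1).
\]
\item[(d)] (Tame reciprocity law; \cite[XIV, \S3]{Se}, where the normalisation is the opposite one.) An element $x\in\mu_{q-1}\subset F^\times$ acts on $\varpi^{1/(q-1)}$ as multiplication by $x$.
\item[(e)] (Stickelberger; \cite[Prop.~6.13, Lem.~6.14]{Wa}.) For $b\in\mathbb{Z}$, with $\langle\,\cdot\,\rangle\in[0,1)$ the fractional part,
\[
v\Big(\sum_{x\in\mu_{q-1}}x^b\,\psi_F(x\varpi^{-n-1})\Big)=\sum_{0\leq i<f_F}\Big\langle\frac{-bp^i}{q-1}\Big\rangle .
\]
\end{enumerate}

For $X\in\{V,V'\}$ and $\rho\in\Irr(G)$ let $D_\rho(X)$ be the representation of the Weil group of $\Qp$ attached to $\DD_{pst}(\Ind_{K/\Qp}(X\otimes\rho^*))$. Its monodromy is zero. Put
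\[
\epsilon_X(\rho)=\epsilon(D_\rho(X)),\qquad\Eul_X(\rho)=\det\big(1-\Fr_{\Qp}^{-1}\,\big|\,D_\rho(X)^{I_{\Qp}}\big),
\]
where $I_{\Qp}$ is the absolute inertia group. For $\rho=\rho_\theta$, $F=F_\eta$ and $\alpha=\chi|_{G_F}\cdot\theta^{-1}$, transitivity of induction gives
\[
D_\rho(V)=\Ind_{F/\Qp}(\alpha|\cdot|),\qquad D_{\rho^*}(V')=\Ind_{F/\Qp}(\alpha^{-1}).
\]
Euler factors are invariant under induction. So $\Eul_V(\rho)$ and $\Eul_{V'}(\rho^*)$ equal $1$ if $\eta\neq1$. If $\eta=1$, then $F=K$ and they equal $1-q^{-1}\alpha(\varpi)$ and $1-\alpha(\Fr_K)$, respectively. Neither is zero, the second because $\chi(G_L)\neq1$. In particular
\begin{equation}\label{euler}
\Eul_{V'}^*=\big[E[G/I],\,1-\chi(\Fr_K)\Fr_K^{-1}\big].
\end{equation}

\begin{proposition}\label{constants}
For each $\eta\in S$ there are $\gamma_\eta\in E^\times$ and $r_\eta\in\Zp[G_\eta]^\times$ such that $(\epsilon_V\Eul_V)(\rho_\theta)=\gamma_\eta\,\theta(r_\eta)$ for all $\theta$ extending $\eta$, and
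\[
v(\gamma_\eta)=-\tfrac12v(d_{F_\eta})-s(\eta).
\]
\end{proposition}

\begin{proof}
Keep $F=F_\eta$ and $\alpha$ as above. Since $\eta^q=\eta$, the number $b=a_0(\eta)(q-1)/e$ is an integer. The elements $\pi^{a_0(\eta)}$ and $(\varpi^{1/(q-1)})^b$ have the same valuation, so inertia acts on both through the same character, namely $\eta$. By (d) it follows that $\alpha(x)^{-1}=\theta(x)=x^b$ for $x\in\mu_{q-1}$. Put
\[
\tau_\eta=\sum_{x\in\mu_{q-1}}x^b\,\psi_F(x\varpi^{-n-1}),\qquad\gamma_\eta=\lambda_F\,q^{-1}\tau_\eta .
\]
For $\eta=1$ we have $\tau_\eta=-1$. So (a) and (b), applied to $\beta=\alpha|\cdot|$, give
\[
(\epsilon_V\Eul_V)(\rho_\theta)=
\begin{cases}
\gamma_\eta\,\alpha(\varpi)^{n+1}&\text{if }\eta\neq1,\\
\gamma_\eta\,\alpha(\varpi)^{n+1}\big(1-q\,\alpha(\varpi)^{-1}\big)&\text{if }\eta=1.
\end{cases}
\]
Let $\Phi\in G_F$ lift the image of $\varpi$ under the reciprocity map, and let $\bar\Phi$ be its image in $G_\eta$. Then $\alpha(\varpi)=\theta(z)$ for $z=\chi(\Phi)\bar\Phi^{-1}\in\Zp[G_\eta]^\times$. We take $r_\eta=z^{n+1}$ in the first case and $r_\eta=z^{n+1}(1-qz^{-1})$ in the second. Both are units.

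It remains to compute $v(\gamma_\eta)$. By (a) and (b), the identity (c) for $D=\Ind_{F/\Qp}1$ reads $\lambda_F^2d_F=\pm1$. So $v(\lambda_F)=-\frac12v(d_F)$. By (e),
\[
v(\tau_\eta)=\sum_{0\leq i<f_F}\Big\langle\frac{-a_0(\eta)p^i}{e}\Big\rangle=\sum_{0\leq i<f_F}\Big(1-\frac{a_i(\eta)}{e}\Big)=v(q)-s(\eta).\qedhere
\]
\end{proof}

\section{The $\epsilon$-conjecture}

We recall the conjecture from \cite[\S\S3--5]{IV} and \cite[\S3.1]{BC1}. Appendix~\ref{app} compares the notation. Let $(X,T_X)$ be $(V,T)$ or $(V',T')$. By Proposition~\ref{cohomology} and local duality, $\HH^i(L,X)=0$ for $i\neq1$, and the transpose $\exp_V^*:\HH^1(L,V')\to L$ of $\exp_V$ is bijective. We obtain isomorphisms $\per_X:E\otimes\HH^1(L,X)\to E\otimes\Ind T_X$, namely
\[
\per_V=c\circ\exp_V^{-1},\qquad\per_{V'}=c'\circ\exp_V^* .
\]
With $\bfd$ the non-commutative determinant functor, the $\epsilon$-isomorphism of $X$ is
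\begin{equation}\label{epsiso}
\frac{\epsilon_X\,\Eul_X}{\Eul^*_{X^*(1)}}\cdot\bfd(\per_X):\ \bfd\big(E\otimes R\Gamma(L,T_X)\big)^{-1}\longrightarrow\bfd(E\otimes\Ind T_X).
\end{equation}
It is part of the general construction, valid for all $L/K$, that \eqref{epsiso} is defined over $\tilde\Omega$ and that there exists an isomorphism $x:\bfd(R\Gamma(L,T_X))^{-1}\to\bfd(\Ind T_X)$ over $\Lambda$ (see \cite[Prop.~3.1.3, \S3.3]{FK}). So \eqref{epsiso} equals $\tilde y_X\cdot x$ with $\tilde y_X\in K_1(\tilde\Omega)$.

\begin{conjecture}[$C^{na}_{ep}(L/K,X)$]
The element $\tilde y_X$ comes from $K_1(\tilde\Lambda)$. Equivalently, its image in $K_0(\tilde\Lambda,W[1/p])$ is zero.
\end{conjecture}

Put $C_X=[R\Gamma(L,T_X)[1],\per_X,\Ind T_X]$. By the definition of $\tilde y_X$,
\begin{equation}\label{class}
\partial\tilde y_X=C_X+\partial(\epsilon_X\Eul_X)-\partial(\Eul^*_{X^*(1)})\quad\text{in }K_0(\cO[G],E).
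\end{equation}

\begin{theorem}[Main Theorem of \cite{IV}]\label{main}
Let $L/K$ be an at most tamely ramified Galois extension of finite extensions of $\Qp$. For every continuous unramified character $\chi:G_K\to\Zp^\times$ which is non-trivial on $G_L$, the conjecture $C^{na}_{ep}(L/K,X)$ is true for $X=\Qp(\chi)(1)$ and for $X=\Qp(\chi)$.
\end{theorem}

\begin{proof}
The hypothesis is stable under $\chi\mapsto\chi^{-1}$, so it suffices to treat $V$ and $V'$. By Lemma~\ref{units}(3) we only have to show that \eqref{class} vanishes.

Propositions~\ref{cohomology} and~\ref{periods} and formula \eqref{euler} give $C_V=\partial(\Eul_{V'}^*)+\partial\delta$. Hence
\[
\partial\tilde y_V=\partial(\delta\,\epsilon_V\Eul_V).
\]
By Propositions~\ref{periods} and~\ref{constants}, the value of $\delta\,\epsilon_V\Eul_V$ at $\rho_\theta$ is $\theta(\delta_\eta\gamma_\eta r_\eta)$, and $v(\delta_\eta\gamma_\eta)=0$. So $\partial\tilde y_V=0$ by Lemma~\ref{units}(2).

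For $V'$ we use the involution $[P,f,Q]^*=[Q^*,f^*,P^*]$ of $K_0(\cO[G],E)$ given by contragredient modules. It satisfies $(\partial y)^*=\partial(y^*)$. Local duality \cite[\S1.6]{FK} identifies $R\Gamma(L,T')[1]$ with the derived $\Zp$-dual of $R\Gamma(L,T)[1]$, and $\Ind T'$ is the dual of $\Ind T$. By \eqref{c} we have $\langle c(x),c'(x')\rangle=\mathrm{Tr}_{L/\Qp}(xx')$. So $\per_{V'}$ is the inverse transpose of $\per_V$, and $C_{V'}=-C_V^*$. The Euler factors in \eqref{class} cancel as well, which leaves
\[
\partial\tilde y_{V'}=\partial\tilde y_{V'}+(\partial\tilde y_V)^*=\partial(\epsilon_{V'}\epsilon_V^*).
\]
By (c), the value of $\epsilon_{V'}\epsilon_V^*$ at $\rho$ is the sign $(\det D_\rho(V'))(-1)$. The reciprocity map sends $-1$ into inertia, so this sign depends only on $\rho|_I$. Lemma~\ref{units}(2), with $r_\eta=\pm1$, now gives $\partial\tilde y_{V'}=0$.
\end{proof}

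\appendix

\section{Compatibilities}\label{app}

In \cite{IV} and \cite{BC1} the $\epsilon$-isomorphism is built from the seven-term exact sequence of Bloch and Kato, the comparison isomorphism, the constant $\epsilon_D(L/K,X)=\epsilon_X$ and a $\Gamma$-factor. The $\Gamma$-factor is $1$ for Hodge--Tate weights $0$ and $1$. For our $X$ the sequence reduces to $\exp_V$ or $\exp_V^*$, together with the automorphisms $1-\varphi$ of $\DD^L_{cris}(X)$ and $1-\varphi^*$ of $\DD^L_{cris}(X^*(1))^*$. These two contribute the factor
\[
\big[\DD^L_{cris}(X),1-\varphi\big]\cdot\big[\DD^L_{cris}(X^*(1))^*,1-\varphi^*\big]^{-1}.
\]
This is $\Eul_X/\Eul^*_{X^*(1)}$. Indeed $\Hom_G(\rho,-)$ takes $\Ind X$ to $\Ind_{K/\Qp}(X\otimes\rho^*)$, and $\varphi$ on $\DD_{cris}$ corresponds to the geometric Frobenius on the inertia invariants of $\DD_{pst}$. So we obtain \eqref{epsiso}; compare \cite[\S2]{DF} for the form with the dual exponential.

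For $X=V$, the right hand side of \eqref{class} is the image of the class
\[
C_{L/K}+U_{cris}+\partial(t)+\partial(\epsilon_D(L/K,V))
\]
of \cite[(5.1)]{IV}, with $C_V=C_{L/K}+\partial(t)$. Here $t$ stands for multiplication by $t$ on the free $B_{dR}[G]$-module $B_{dR}\otimes\Ind T$ of rank $[K:\Qp]$.

Sign conventions for the exponential, the cup product and the determinant functor do not affect the theorem. A change of convention multiplies $\tilde y_X$ by classes $[N,-1]$. Here $N$ is a combination in $K_0(\Qp[G])$ of rationalised projective $\Lambda$-modules, of $\HH^1(L,X)\cong L$, and of the modules $\DD^L_{cris}\cong\Qp[G/I]^{f_K}$ (cf.\ \cite[Thm.~6.2]{BrB}). All of these come from $K_0(\Lambda)$, so $[N,-1]$ comes from $K_1(\Lambda)$.

\end{document}
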